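\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Binary words with infinitely many overlaps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Currie, Rampersad,
and Shallit that, for a dense set of $\beta > 2$, some infinite
$\beta^+$~power-free binary word contains infinitely many $\beta$~powers.
\end{abstract}

\section{Introduction}
A word $v$ has \emph{period} $p \geq 1$ if any two of its letters that are
$p$ positions apart are equal.  In that case $v$ is a $\beta$~\emph{power}
with \emph{exponent} $\beta = |v|/p$, and if $|v| > 2p$ it is an
\emph{overlap with period} $p$.  A word is $\alpha$~\emph{power-free} if all
exponents of its subwords are less than $\alpha$, and
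$\alpha^+$~\emph{power-free} if they are all at most $\alpha$.  The supremum
of these exponents is the \emph{critical exponent} of the word.

Thue \cite{Thu12} showed that an infinite binary word can avoid overlaps
altogether.  Currie, Rampersad, and Shallit \cite{CRS06} found a
$7/3$~power-free binary word with infinitely many overlaps.  Their general
result \cite[Theorem~14]{CRS06} is that every $\alpha > 2$ can be
approximated arbitrarily well by numbers $\beta$ for which some infinite
$\beta^+$~power-free binary word contains infinitely many $\beta$~powers.
Currie and Rampersad \cite{CR08} reorganized the argument and used it to
realize every $\alpha > 2$ as the critical exponent of a binary word.
Schaeffer and Shallit \cite{SS22} later recovered the result for $7/3$ by a
computation with automata.

The proofs in \cite{CRS06,CR08} show by induction that power-freeness
survives a cycle of three operations: prepending zeros, applying a power of
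the Thue-Morse morphism, and deleting a prefix.  To carry exponents through
the morphism, they quote the theorem of Brandenburg \cite{Bra83} and Shur
\cite{Shu00} that it preserves $\alpha$~power-freeness for $\alpha > 2$,
together with a refinement, implicit in \cite{KS04}, that tracks both the
length and the period of a repetition.

In this paper we prove the general result without carrying any bound on
exponents through the morphism.  We cut the infinite word into blocks in
such a way that an overlap with period $p$ can run at most $2p$ letters past
the block in which it begins.  Its exponent is then bounded directly by the
length of that block.  All we need to know about repetitions under the
morphism is that its iterates produce no overlaps with short period, and the
proof of this fact is the only induction in the paper.  No outside result is
used.

The words themselves are not new.  They come from \cite{CRS06,CR08}, as does
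the argument that their exponents are dense, and Currie and Rampersad
\cite{CR10} wrote them as products of blocks, for exponents below $7/3$, in
order to locate their squares.  The device of stopping a repetition with a
subword that cannot recur also appears in \cite{CRS06}, where the subword is
$000$ or $00110011$.  Our contribution is the direct verification, by the
count in Theorem~\ref{seventhirds} and by Lemma~\ref{blocks}.

Binary words are over $\{0,1\}$, and $\overline{w}$ denotes the
\emph{complement} of $w$, in which the two letters are exchanged.  By
infinitely many powers we always mean infinitely many distinct ones.

\section{A property of the Thue-Morse morphism}
The \emph{Thue-Morse morphism} $\mu$ sends $0$ to $01$ and $1$ to $10$.  The
next lemma is the classical parity argument behind Thue's theorem
\cite{Thu12}.  It is a weak form of \cite[Theorem~3]{CRS06}, and we prove it
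in full.

\begin{lemma}
\label{short}
Let $\mathbf{x}$ be any infinite binary word and let $k \geq 0$.  Then
$\mu^k(\mathbf{x})$ contains no overlap with period less than $2^k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k = 0$ being trivial.  For $k \geq 1$,
write $\mu^k(\mathbf{x}) = z_0z_1z_2\cdots$.  The letters in even positions
spell $\mu^{k-1}(\mathbf{x})$, and $z_{j+1} = \overline{z_j}$ for every even
$j$.  Suppose that $z_iz_{i+1}\cdots z_{i+2p}$ has period $p$.

Assume first that $p$ is odd.  For $i \leq j < i+p$ we have
$z_jz_{j+1} = z_{j+p}z_{j+p+1}$, and one of $j$ and $j+p$ is even, so
$z_j \neq z_{j+1}$.  Thus the letter changes an odd number of times between
$z_i$ and $z_{i+p}$, although $z_i = z_{i+p}$.  This is impossible.

Hence $p$ is even, and $z_iz_{i+2}z_{i+4}\cdots z_{i+2p}$ is an overlap with
period $p/2$.  Either this word or its complement occurs in
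$\mu^{k-1}(\mathbf{x})$, so $p/2 \geq 2^{k-1}$.
\end{proof}

\section{Words containing infinitely many $\beta$~powers}
We start with the exponent $7/3$.  This case is not needed later, but it
shows the idea in its plainest form.

\begin{theorem}[Currie, Rampersad, and Shallit]
\label{seventhirds}
The word $\mathbf{a} = 0\,\mu^2(0)\,\mu^4(0)\,\mu^6(0)\cdots$ is
$7/3$~power-free and contains infinitely many overlaps.
\end{theorem}

\begin{proof}
Deleting the first $1 + 4 + \cdots + 4^{n-1} = (4^n-1)/3$ letters of
$\mathbf{a}$ leaves $\mu^{2n}(\mathbf{a})$.  Since $\mathbf{a}$ begins with
$001100110$, it contains the overlap $\mu^{2n}(001100110)$ for every
$n \geq 0$.

Let $v$ be a subword of $\mathbf{a}$ with period $p$, and choose $n$ with
$4^n \leq p < 4^{n+1}$.  As $\mu^2(0)$ ends in $0$, the word
$\mathbf{a} = 0\mu^2(\mathbf{a})$ is a suffix of $\mu^2(0\mathbf{a})$, so
$\mu^{2n}(\mathbf{a})$ is a suffix of $\mu^{2n+2}(0\mathbf{a})$.  By
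Lemma~\ref{short}, at most $2p$ letters of $v$ lie in
$\mu^{2n}(\mathbf{a})$.  Therefore $|v| \leq (4^n-1)/3 + 2p < 7p/3$.
\end{proof}

This count allows $v$ to use all of the deleted blocks.  To obtain an exact
exponent, we show that only one block needs to be counted.

\begin{lemma}
\label{blocks}
Let $u_0,u_1,\ldots$ be nonempty words, put
$\mathbf{w}_n = u_nu_{n+1}\cdots$, and let $p_0,p_1,\ldots$ be positive
integers with $p_{n+1} \geq 2p_n$.  Suppose that for every $n \geq 0$,
\begin{enumerate}
\item[(a)] the prefix of $\mathbf{w}_n$ of length $|u_n| + 2p_n$ has period
$p_n$, and
\item[(b)] $\mathbf{w}_n$ contains no overlap with period less than $p_n$.
\end{enumerate}
Then the critical exponent of $\mathbf{w}_0$ is $2 + \sup_n |u_n|/p_n$.
\end{lemma}

\begin{proof}
By (a), each exponent $2 + |u_n|/p_n$ occurs.  For the upper bound, consider
an occurrence of an overlap $v$ with period $p$, beginning in the block
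$u_n$.  Let $y$ be the part of $v$, possibly empty, that lies in
$\mathbf{w}_{n+1}$.  We claim that $|y| \leq 2p$.

If not, then $y$ is an overlap in $\mathbf{w}_{n+1}$, so
$p \geq p_{n+1} \geq 2p_n$ by (b).  Let $c$ be the last letter of $u_n$.  The
word $cy$ is a suffix of $v$, so it has period $p$.  By (a), its prefix $z$
of length $2p_n + 1$ is an overlap with period $p_n$.  Since
$|cy| > 2p + 1 \geq p + |z|$, the word $z$ occurs again $p$ positions later,
inside $y$.  This contradicts (b) for $\mathbf{w}_{n+1}$ and proves the
claim.

Thus $|v| \leq |u_n| + 2p$.  As $p \geq p_n$ by (b), we get
$|v|/p \leq 2 + |u_n|/p_n$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Currie, Rampersad, and Shallit]
\label{main}
Let $\alpha > 2$ and $\varepsilon > 0$ be real numbers.  For some
$\beta > 2$ with $|\beta - \alpha| < \varepsilon$, there is an infinite
binary word that is $\beta^+$~power-free and contains infinitely many
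$\beta$~powers.
\end{theorem}

\begin{proof}
Call a pair $(s,x)$ \emph{admissible} if $s \geq 3$ is an integer and $x$ is
a word that begins with $00$ and is a suffix of $\mu^s(0^r)$ for some
$r \geq 1$.  Its \emph{value} is $\beta = 2 + |x|/2^s$.  The word
$\mu^s(0^r)$ is a product of copies of $\mu^3(0) = 01101001$ and
$\mu^3(1) = 10010110$, and $00$ occurs in each copy.  Since $r$ is arbitrary,
for each $s \geq 3$ we can place $|x|$ in any interval $(8j,8j+8]$ with
$j = 0,1,2,\ldots$.  The values are therefore dense in $(2,\infty)$.

Fix an admissible pair whose value $\beta$ is within $\varepsilon$ of
$\alpha$, and let
\[
\mathbf{w} = x\,\mu^s(x)\,\mu^{2s}(x)\,\mu^{3s}(x)\cdots.
\]
We apply Lemma~\ref{blocks} with $u_n = \mu^{sn}(x)$ and
$p_n = 2^{s(n+1)}$.  Given $n$, put $k = s(n+1)$.  Then $u_n$ is a suffix of
$\mu^k(0^r)$, and $\mathbf{w}_n = u_n\mu^k(\mathbf{w})$.

Because $\mathbf{w}$ begins with $00$, the word $\mathbf{w}_n$ begins with
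$u_n\mu^k(00)$.  This is a suffix of $\mu^k(0)^{r+2}$ and so has period
$2^k = p_n$, which gives (a).  Moreover $\mathbf{w}_n$ is a suffix of
$\mu^k(0^r\mathbf{w})$, so Lemma~\ref{short} gives (b).

Now $2 + |u_n|/p_n = \beta$ for every $n$.  Hence $\mathbf{w}$ is
$\beta^+$~power-free by Lemma~\ref{blocks}, and the prefixes in (a) are
$\beta$~powers of distinct lengths.
\end{proof}

The same proof allows the admissible pair to change from block to block.
Part~1 below, for $\beta < 7/3$, implies the uncountability result
\cite[Theorem~12]{CRS06}.  Part~2 is the theorem of Currie and Rampersad
\cite{CR08}, who varied the parameters in the same way.

\begin{theorem}
\label{vary}
\leavevmode
\begin{enumerate}
\item If $\beta$ is the value of an admissible pair, then uncountably many
infinite $\beta^+$~power-free binary words contain infinitely many
$\beta$~powers.
\item Every real $\alpha > 2$ is the critical exponent of an infinite binary
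word.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any admissible pairs $(s_n,x_n)$, $n \geq 0$, with values $\beta_n$.
Put
\[
k_0 = 0, \qquad k_{n+1} = k_n + s_n, \qquad u_n = \mu^{k_n}(x_n), \qquad
p_n = 2^{k_{n+1}}.
\]
With $k = k_{n+1}$, the block $u_n$ is a suffix of some $\mu^k(0^r)$, and
$\mathbf{w}_{n+1}$ is the image under $\mu^k$ of a word beginning with $00$.
So (a) and (b) hold exactly as in the proof of Theorem~\ref{main}.  Thus
$\mathbf{w}_0$ has critical exponent $\sup_n \beta_n$ and contains a
$\beta_n$~power with period $p_n$ for each $n$.  Part~2 follows by choosing
values $\beta_n < \alpha$ that tend to $\alpha$.

For part~1, let $(s,x)$ have value $\beta$.  Infinitely many admissible pairs
$(s',x')$ have value below $\beta$, and only finitely many of these have
$s' \leq s$, so we may fix one with $s' > s$.  There are uncountably many
sequences of these two pairs in which $(s,x)$ appears infinitely often, and
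each gives a word of the required kind.  If two such sequences first differ
at index $n$, they give the same prefix $u_0\cdots u_{n-1}$ but different
values of $p_n$.  By (a) and (b), $p_n$ is the least period of an overlap in
$\mathbf{w}_n$, so the two words are different.
\end{proof}

The exponents $\beta$ produced in Theorem~\ref{main} are all dyadic
rationals.  We end with a question that this method does not settle.

\begin{quote}
For exactly which rational $\beta > 2$ does some infinite
$\beta^+$~power-free binary word contain infinitely many $\beta$~powers?
\end{quote}

\end{document}
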